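# Estimation of entropic transport costs at every level of regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the statistical difficulty of entropic optimal transport depends on the regularization parameter $\varepsilon$. For measures on $[0,1]^d$ with $d\ge5$, we find the worst-case error of the plug-in estimator up to constants, for every sample size $n$ and every $\varepsilon\le1$. Up to logarithms it equals $n^{-2/d}\wedge\varepsilon^{1-d/4}n^{-1/2}$, whereas earlier bounds have $\varepsilon^{-d/2+O(1)}$ in place of $\varepsilon^{1-d/4}$. We show that no estimator gains more than a logarithmic factor, and that the parametric rate is attainable if and only if $\varepsilon\gtrsim1/\log n$. The same minimax bounds hold for the Sinkhorn divergence.

**Keywords:** entropic optimal transport; Sinkhorn divergence; minimax rates.

## 1. Introduction

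Most computations with optimal transport are carried out after adding an entropic penalty of strength $\varepsilon>0$ (Cuturi, 2013; see Balakrishnan et al., 2025, for statistical applications). The penalty also has a statistical effect. For fixed $\varepsilon$, the regularized cost $S_\varepsilon(\mu,\nu)$ can be estimated from $n$ samples at the rate $n^{-1/2}$ in any dimension, while the unregularized cost suffers from the curse of dimensionality. In practice $\varepsilon$ is small and is often tuned to $n$, so one needs to know how the rate depends on it.

The standard estimator replaces $\mu$ and $\nu$ by their empirical measures $\mu_n$ and $\nu_n$. The following guarantee is representative of what is known.

**Proposition 1** (Chizat et al., 2020; Groppe and Hundrieser, 2024; Stromme, 2023). *For probability measures on $[0,1]^d$, $d\ge5$, and $\varepsilon\le1$,*
$$\mathbb E|S_\varepsilon(\mu_n,\nu_n)-S_\varepsilon(\mu,\nu)|\lesssim n^{-2/d}\wedge \varepsilon^{-d/2}n^{-1/2}.$$

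The first bound of order $n^{-1/2}$ is due to Genevay et al. (2019) and had a constant exponential in $1/\varepsilon$. Mena and Niles-Weed (2019) made the constant polynomial. The best polynomial bounds we know of have a prefactor $\varepsilon^{-d/2+O(1)}$. For fixed $\varepsilon$ the bias is of order $1/n$ (del Barrio et al., 2023; Rigollet and Stromme, 2025), but with constants that are again exponential in $1/\varepsilon$.

Minimax lower bounds are available for the unregularized problem (Niles-Weed and Rigollet, 2022; Manole and Niles-Weed, 2024; Kato and Wang, 2026). They carry over to values of $\varepsilon$ so small that the penalty is negligible. To our knowledge, the correct power of $\varepsilon$ has remained open, both for the plug-in estimator and in the minimax sense.

We show that this power is $1-d/4$. Regularization therefore starts to help as soon as $\varepsilon\gg n^{-2/d}$, long before Proposition 1 detects a gain. We also identify a logarithmic correction, which makes the rate of the plug-in estimator exact and locates the transition to the parametric regime.

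Our approach comes from the lower bound of Niles-Weed and Rigollet (2022, Section 7 of the arXiv version). They perturb the uniform measure on a packing in random positions. At each scale, the cost of undoing the perturbation is bounded both by its total variation and by a variance term. In high dimension the finest scale dominates, so estimating the transport cost is as hard as estimating a total variation distance.

We apply this idea at the scale below which regularization becomes visible. This scale can be much coarser than the spacing of the sample, which calls for different priors in the lower bound. The same division between coarse scales and total variation drives our upper bound, once we show that an entropic plan has only $O(\varepsilon^{-d/2})$ effective degrees of freedom.

Sections 2 and 3 give the setting and the results. Section 4 proves two properties of entropic plans. Section 5 derives the upper bounds, and Section 6 the minimax lower bound. The remaining proofs are in the appendices.

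**Notation.** Throughout, $d\ge5$ and $0<\varepsilon\le1$. Constants $C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $d$ and on the cost function unless indicated otherwise. We write $\mu(f)=\int f\,d\mu$. The Kullback–Leibler divergence is $D$, Shannon entropy is $H$, and $|Z|$ is the total variation norm of a signed measure $Z$. A centered variable $X$ is $\sigma^2$-subgaussian if $\mathbb Ee^{\lambda X}\le e^{\lambda^2\sigma^2/2}$ for all $\lambda\in\mathbb R$.

## 2. Model and methods

### 2.1. Entropic transport costs

Let $\mathcal P$ be the set of probability measures on $\Omega=[0,1]^d$. For $\mu,\nu\in\mathcal P$, define
$$S_\varepsilon(\mu,\nu)=\min_{\pi}\int c\,d\pi+\varepsilon D(\pi\,\|\,\mu\otimes\nu),$$
where the minimum is over couplings of $\mu$ and $\nu$. Unless stated otherwise, $c(x,y)=\frac12\|x-y\|^2$, so that $\varepsilon=0$ would give $\frac12W_2^2(\mu,\nu)$. The *Sinkhorn divergence* is
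$$\bar S_\varepsilon(\mu,\nu)=S_\varepsilon(\mu,\nu)-\tfrac12S_\varepsilon(\mu,\mu)-\tfrac12S_\varepsilon(\nu,\nu).$$

We observe independent samples of size $n$ from $\mu$ and from $\nu$. The minimax risk is
$$R(n,\varepsilon)=\inf_{\hat S}\sup_{\mu,\nu\in\mathcal P}\mathbb E|\hat S-S_\varepsilon(\mu,\nu)|,$$
and $\bar R(n,\varepsilon)$ is defined in the same way for $\bar S_\varepsilon$. For $d\le4$, the rate is $n^{-1/2}$ up to a logarithm for every $\varepsilon$ (Groppe and Hundrieser, 2024), which is why we take $d\ge5$.

### 2.2. Potentials

We use standard duality (see Nutz, 2022). For a continuous cost there are continuous *potentials* $f,g:\Omega\to\mathbb R$ such that $S_\varepsilon(\mu,\nu)=\mu(f)+\nu(g)$ and the function $p(x,y)=e^{(f(x)+g(y)-c(x,y))/\varepsilon}$ satisfies
$$\int p(x,y')\,d\nu(y')=\int p(x',y)\,d\mu(x')=1\qquad\text{for all }x,y\in\Omega.\tag{1}$$
We normalize $g(0)=0$, and write $\pi_x=p(x,\cdot)\nu$ and $\pi^y=p(\cdot,y)\mu$. For any $\mu',\nu'\in\mathcal P$, the Gibbs variational principle gives
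$$S_\varepsilon(\mu',\nu')\ge\mu'(f)+\nu'(g)-\varepsilon\log\iint p\,d\mu'\,d\nu'.\tag{2}$$

### 2.3. The effective scale

For real $N\ge1$, define
$$\tau(N,\varepsilon)=1\wedge\Big(N^{-2/d}\vee\varepsilon\log(e+N\varepsilon^{d/2})\Big),\qquad r(N,\varepsilon)=\tau(N,\varepsilon)^{1-d/4}N^{-1/2}.$$

These quantities have a simple interpretation. On a grid of spacing $h$, regularization exchanges a fraction of about $e^{-h^2/2\varepsilon}$ of the mass between neighbors. Sampling perturbs each mass by a fraction $(nh^d)^{-1/2}$. The second effect hides the first when $h^2\gtrsim\tau$, and undoing the sampling error then costs $h^2(nh^d)^{-1/2}$. At $h^2=\tau$ this equals $r(n,\varepsilon)$. For $n\ge3$,
$$r(n,\varepsilon)\asymp\begin{cases}n^{-2/d}&\text{if }\varepsilon\le n^{-2/d},\\ \big(\varepsilon\log(e+n\varepsilon^{d/2})\big)^{1-d/4}\,n^{-1/2}&\text{if }n^{-2/d}\le\varepsilon\le1/\log n,\\ n^{-1/2}&\text{if }\varepsilon\ge1/\log n.\end{cases}$$

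## 3. Main results

### 3.1. Estimation of the entropic cost

Our first theorem gives the exact order of the risk of the plug-in estimator.

**Theorem 1.** *For all $n\ge1$ and $0<\varepsilon\le1$,*
$$\sup_{\mu,\nu\in\mathcal P}\mathbb E|S_\varepsilon(\mu_n,\nu_n)-S_\varepsilon(\mu,\nu)|\asymp r(n,\varepsilon).$$

In particular, the risk is at most of order $\varepsilon^{1-d/4}n^{-1/2}$. Section 5 proves the upper bound for every $C^2$ cost. The matching lower bound is in Appendix A.2.

### 3.2. Lower bounds

No estimator does better than the plug-in estimator would with a logarithmically larger sample.

**Theorem 2.** *Let $\ell=\log(e/\tau(n,\varepsilon))$, so that $1\le\ell\le\log(en)$. Then*
$$R(n,\varepsilon)\gtrsim r(n\ell,\varepsilon)\vee n^{-1/2}.$$

The definition of $\tau$ gives
$$\ell^{-2/d}\tau(n,\varepsilon)\le\tau(n\ell,\varepsilon)\le(1+\log\ell)\,\tau(n,\varepsilon).\tag{3}$$
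Thus $R(n,\varepsilon)$ is within a factor $C\sqrt\ell\,(1+\log\ell)^{d/4-1}$ of $r(n,\varepsilon)$. We do not remove this factor, and the exact logarithmic order of $R$ remains open. The factor is, however, small enough to locate the parametric regime exactly.

**Corollary 1.** *For a sequence $\varepsilon_n\in(0,1]$, we have $R(n,\varepsilon_n)=O(n^{-1/2})$ if and only if $\liminf_n\varepsilon_n\log n>0$.*

*Proof.* If the lower limit is positive, then $\tau(n,\varepsilon_n)$ is bounded away from zero and Theorem 1 applies. Otherwise $\tau\to0$ along a subsequence. There $\sqrt n\,R\gtrsim\tau^{1-d/4}\ell^{-1/2}(1+\log\ell)^{1-d/4}\to\infty$. ∎

Sufficiency of $\varepsilon_n\ge C/\log n$ for a large constant $C$ can also be read from Rigollet and Stromme (2025).

### 3.3. The Sinkhorn divergence

Subtracting the self-transport terms does not change these rates.

**Theorem 3.** *With $\ell$ as in Theorem 2,*
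$$r(n\ell,\varepsilon)\vee n^{-1/2}\lesssim\bar R(n,\varepsilon)\le\sup_{\mu,\nu\in\mathcal P}\mathbb E|\bar S_\varepsilon(\mu_n,\nu_n)-\bar S_\varepsilon(\mu,\nu)|\lesssim r(n,\varepsilon).$$

Since $r(n,\varepsilon)\le\varepsilon^{1-d/4}n^{-1/2}$, the following is immediate.

**Corollary 2.** *Suppose that $|\bar S_\varepsilon(\mu,\nu)-\frac12W_2^2(\mu,\nu)|\le A\varepsilon^2$ for all $\varepsilon\le1$. Then, for $\varepsilon=n^{-2/(d+4)}$,*
$$\mathbb E\big|\bar S_\varepsilon(\mu_n,\nu_n)-\tfrac12W_2^2(\mu,\nu)\big|\lesssim(1+A)\,n^{-4/(d+4)}.$$

Chizat et al. (2020) verify this hypothesis under Fisher information conditions and deduce the rate $n^{-2/(2\lfloor d/2\rfloor+4)}$. That is slower than the rate $n^{-2/d}$ of the unregularized plug-in estimator. The rate in Corollary 2 is faster than $n^{-2/d}$ for every $d\ge5$.

## 4. Spread of the entropic plan

In this section and the next, $c$ is any $C^2$ function on a neighborhood of $\Omega\times\Omega$. Fix $\Lambda$ such that
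$$b(x,y)=\tfrac\Lambda2(\|x\|^2+\|y\|^2)-c(x,y)$$
is convex in each variable, and let $B$ bound $\|\nabla_xb\|$ and $\|\nabla_yb\|$. For the quadratic cost, take $\Lambda=1$ and $b(x,y)=x\cdot y$.

Set $\varphi=\frac\Lambda2\|\cdot\|^2-f$ and $\psi=\frac\Lambda2\|\cdot\|^2-g$. By (1),
$$\psi(y)=\varepsilon\log\int e^{(b(x,y)-\varphi(x))/\varepsilon}\,d\mu(x),\qquad\nabla\psi(y)=\int\nabla_yb(x,y)\,d\pi^y(x).$$
Hence $\psi$ is convex and $B$-Lipschitz, and by symmetry so is $\varphi$.

Both results below use the parametrization of a monotone graph by the sum of its coordinates (Minty, 1962). Carlier et al. (2023) use this device to study the limit $\varepsilon\to0$. The first result improves, for smooth costs, a density bound of Stromme (2023) whose order on the cube is $\varepsilon^{-d}$.

**Proposition 2.** *For all $\mu,\nu\in\mathcal P$,*
$$\iint p^2\,d\mu\,d\nu\le\int\sup_{x\in\Omega}p(x,y)\,d\nu(y)\lesssim\varepsilon^{-d/2}.$$

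*Proof.* The first inequality follows from (1). For $z\in\mathbb R^d$, let $x_z$ minimize $\varphi(x)+\frac12\|x-z\|^2$ over $\Omega$. Then
$$\varphi(x)\ge\varphi(x_z)+(z-x_z)\cdot(x-x_z)\qquad\text{for all }x\in\Omega.$$
Fix $x,y\in\Omega$ and put $a=\nabla_xb(x,y)$. Convexity of $b(\cdot,y)$ and the inequality $v\cdot v'\le\frac14\|v+v'\|^2$ give
$$\varepsilon\log\frac{p(x,y)}{p(x_z,y)}=b(x,y)-b(x_z,y)-\varphi(x)+\varphi(x_z)\le(x-x_z)\cdot(a-z+x_z)\le\tfrac14\|x+a-z\|^2.$$
The point $x+a$ lies in the ball of radius $\sqrt d+B$. Let $\mathcal Z$ be a $\sqrt\varepsilon$-net of this ball with $O(\varepsilon^{-d/2})$ points. Then $\sup_xp(x,y)\le e^{1/4}\sum_{z\in\mathcal Z}p(x_z,y)$, and each summand has $\nu$-integral one. ∎

**Proposition 3.** *For each $t\in(0,1]$ there is a Borel partition $\mathcal Q$ of $\Omega$ into $O(t^{-d/2})$ cells such that, whenever $y$ and $y'$ lie in the same cell,*
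$$\int p(x,y)\wedge p(x,y')\,d\mu(x)\ge\tfrac12e^{-t/4\varepsilon}.$$

*Proof.* Partition the same ball into $O(t^{-d/2})$ sets of diameter at most $\sqrt t$, and take preimages under $y\mapsto y+\nabla\psi(y)$. For $y,y'$ in one cell, convexity of $b(x,\cdot)$ and of $\psi$ gives
$$\varepsilon D(\pi^y\|\pi^{y'})=\int\big(b(x,y)-b(x,y')\big)\,d\pi^y(x)+\psi(y')-\psi(y)\le(\nabla\psi(y)-\nabla\psi(y'))\cdot(y-y')\le\frac t4.$$
Now apply the Bretagnolle–Huber inequality $\int dP\wedge dQ\ge\frac12e^{-D(P\|Q)}$ (Tsybakov, 2009, Lemma 2.6). ∎

## 5. Upper bounds

We prove the following extension of the upper bound in Theorem 1.

**Theorem 4.** *For any $C^2$ cost and all $\mu,\nu\in\mathcal P$,*
$$\mathbb E|S_\varepsilon(\mu_n,\nu)-S_\varepsilon(\mu,\nu)|+\mathbb E|S_\varepsilon(\mu_n,\nu_n)-S_\varepsilon(\mu,\nu)|\lesssim r(n,\varepsilon).$$

Let $X_1,\dots,X_n$ be the sample from $\mu$. Let $\hat f,\hat g$ be the potentials for $(\mu_n,\nu)$, and set $\hat w=\hat g-g$. Applying (1) to both pairs of potentials shows that $\hat f(x)=f(x)-\varepsilon\log\pi_x(e^{\hat w/\varepsilon})$. Therefore
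$$S_\varepsilon(\mu_n,\nu)-S_\varepsilon(\mu,\nu)=(\mu_n-\mu)(f)+\Delta,\tag{4}$$
where
$$\Delta=\frac1n\sum_{i=1}^n(\nu-\pi_{X_i})(\hat w)-\frac\varepsilon n\sum_{i=1}^nJ_{X_i}(\hat w/\varepsilon),\qquad J_x(v)=\log\pi_x(e^v)-\pi_x(v)\ge0.\tag{5}$$
By (2), $\Delta\ge0$. Linearizing at the population potentials in this way follows Rigollet and Stromme (2025) and Stromme (2023).

The function $\hat w$ belongs to the class $\mathcal W$ of differences of two convex $B$-Lipschitz functions on $\Omega$ that vanish at the origin. The next lemma controls coarse scales by fluctuations and everything finer by total variation. It is a standard chaining bound, proved in Appendix B.1.

**Lemma 1.** *Let $Z$ be a random signed measure on $\Omega$. Suppose that $Z(w)$ is centered and $\sigma^2\|w\|_\infty^2$-subgaussian for every continuous $w$. Then, for $t\in(0,1]$,*
$$\mathbb E\sup_{w\in\mathcal W}Z(w)\lesssim\sigma t^{1-d/4}+t\,\mathbb E|Z|.$$

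Take $Z=\nu-\frac1n\sum_i\pi_{X_i}$. By Hoeffding's lemma we may take $\sigma^2=1/n$. Moreover $|Z|\le2$, and $\mathbb E|Z|\lesssim(n\varepsilon^{d/2})^{-1/2}$ by Proposition 2. Dropping the last sum in (5) and choosing $t=n^{-2/d}$ or $t=\varepsilon$ yields
$$\mathbb E\Delta\lesssim n^{-2/d}\wedge\varepsilon^{1-d/4}n^{-1/2}.\tag{6}$$
This already gives the right power of $\varepsilon$. To obtain the logarithm, we use the sum we dropped to absorb fluctuations inside the cells of Proposition 3.

**Proposition 4.** *If $n\ge2$ and $\varepsilon\le t\le1$, then*
$$\mathbb E\Delta\lesssim t^{1-d/4}n^{-1/2}+\frac{t\,e^{t/4\varepsilon}}{n\varepsilon^{d/2}}.$$

*Proof.* **Splitting the sample.** Divide the indices into sets $I$ and $I^c$, each of size at least $n/3$. By (5), $\Delta$ is at most the sum of
$$\sup_{w\in\mathcal W}\Big\{\frac1n\sum_{i\in I}(\nu-\pi_{X_i})(w)-\frac\varepsilon n\sum_{i\in I^c}J_{X_i}(w/\varepsilon)\Big\}$$
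and the same expression with $I$ and $I^c$ exchanged. It suffices to treat the one displayed. Let $(X_i')$ be an independent sample from $\mu$, and put
$$\xi(y)=\frac1n\sum_{i\in I}\big(p(X_i',y)-p(X_i,y)\big).$$
By (1) and Jensen's inequality, the expected supremum does not decrease if we replace the first sum by $\int\xi w\,d\nu$.

**Curvature.** Let $\mathcal Q$ be the partition from Proposition 3. Let $\rho$ be the law of a pair $(y,y')$, where $y\sim\nu$ and $y'$ is drawn from $\nu$ conditioned on the cell of $y$. Both marginals of $\rho$ equal $\nu$. Define
$$\omega(y,y')=\frac1n\sum_{i\in I^c}p(X_i,y)\wedge p(X_i,y')>0.$$
With $\phi(s)=e^s-1-s\ge0$ and $a_x=\log\pi_x(e^v)$, we have
$$J_x(v)=\int\phi(v(y)-a_x)\,p(x,y)\,d\nu(y).$$
Minimizing over a common shift of $s$ and $s'$ shows that $\phi(s)+\phi(s')\ge2\log\cosh\frac{s-s'}2$. Averaging the formula for $J_x$ over the two marginals of $\rho$ thus gives
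$$\frac1n\sum_{i\in I^c}J_{X_i}(v)\ge\int\omega(y,y')\log\cosh\frac{v(y)-v(y')}2\,d\rho.\tag{7}$$

**Truncation.** Write $\xi(y)=\xi_0(y,y')+\xi_1(y,y')$, where $\xi_0$ is the projection of $\xi(y)$ onto $[-\omega/2,\omega/2]$. Then
$$\int\xi w\,d\nu=Z(w)+\int\xi_0\,(w(y)-w(y'))\,d\rho,$$
where
$$Z(w)=\int\xi(y)w(y')\,d\rho+\int\xi_1\,(w(y)-w(y'))\,d\rho.$$
For $|\beta|\le1$,
$$\sup_s\{\beta s-\log\cosh s\}=\tfrac12\big[(1+\beta)\log(1+\beta)+(1-\beta)\log(1-\beta)\big]\le\beta^2.$$
Apply this with $\beta=2\xi_0/\omega$ and use (7). For every $w$,
$$\int\xi w\,d\nu-\frac\varepsilon n\sum_{i\in I^c}J_{X_i}(w/\varepsilon)\le Z(w)+4\varepsilon\int\frac{\xi_0^2}\omega\,d\rho.\tag{8}$$

**Chaining.** Condition on $(X_i)_{i\in I^c}$, which fixes $\omega$. The law of $\xi$ is symmetric and $Z$ is an odd function of $\xi$, so $Z(w)$ is centered.

Changing one of the variables $X_i,X_i'$ with $i\in I$ changes $\xi$ by at most $2/n$ in $L^1(\nu)$. Since $\xi_1$ is a 1-Lipschitz function of $\xi(y)$, it changes $Z(w)$ by at most $6\|w\|_\infty/n$. By the bounded differences inequality, Lemma 1 applies conditionally with $\sigma^2\lesssim1/n$. Furthermore,
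$$|Z|\le\sum_{Q\in\mathcal Q}\Big|\int_Q\xi\,d\nu\Big|+2\int|\xi_1|\,d\rho.$$
We have $\mathbb E(\int_Q\xi\,d\nu)^2\le\frac2n\mathbb E\,\pi_{X_1}(Q)^2\le\frac2n\nu(Q)$. By Cauchy–Schwarz, the sum over $Q$ has expectation $O(t^{-d/4}n^{-1/2})$.

**The remainders.** Both $|\xi_1|$ and $\xi_0^2/\omega$ are at most $|\xi|\wedge(\xi^2/\omega)$. By Proposition 3, $\mathbb E\omega\ge\kappa:=\frac16e^{-t/4\varepsilon}$ for $\rho$-almost every pair. If $\omega\ge\kappa/2$, then $\xi^2/\omega\le2\xi^2/\kappa$. Otherwise $|\omega-\mathbb E\omega|\ge\kappa/2$, so $|\xi|\le2|\xi|\,|\omega-\mathbb E\omega|/\kappa$. In both cases,
$$|\xi|\wedge\frac{\xi^2}\omega\le\frac{2\xi^2+(\omega-\mathbb E\omega)^2}\kappa.$$
Both $\mathbb E\xi(y)^2$ and $\operatorname{Var}\omega(y,y')$ are at most $\frac2n\int p(x,y)^2\,d\mu(x)$. Proposition 2 therefore gives
$$\mathbb E\int\Big(|\xi_1|+\frac{\xi_0^2}\omega\Big)d\rho\lesssim\frac{e^{t/4\varepsilon}}{n\varepsilon^{d/2}}.$$
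Combining this with (8), Lemma 1 and $\varepsilon\le t$ proves the claim. ∎

*Proof of Theorem 4.* Write $s=n\varepsilon^{d/2}$ and $\tau=\tau(n,\varepsilon)$. If $s\le1$, then $r(n,\varepsilon)\asymp n^{-2/d}$, and (6) bounds $\mathbb E\Delta$.

If $s>1$, then $n\ge2$ and $\varepsilon\le\tau\le\varepsilon\log(e+s)$. Take $t=\tau$ in Proposition 4. Its first term is $r(n,\varepsilon)$, and its second is at most
$$\frac{\tau(e+s)^{1/4}}s\lesssim\frac{\tau}{\sqrt s\,\log^{d/4}(e+s)}\le r(n,\varepsilon).\tag{9}$$

Since $f$ is $C$-Lipschitz, $\mathbb E|(\mu_n-\mu)(f)|\lesssim n^{-1/2}\le r(n,\varepsilon)$. By (4), this proves the one-sample bound, uniformly in $\mu$ and $\nu$. Applying it again conditionally on $\mu_n$, with the roles of the variables exchanged, bounds $\mathbb E|S_\varepsilon(\mu_n,\nu_n)-S_\varepsilon(\mu_n,\nu)|$. ∎

## 6. A lower bound on estimating the entropic cost

We return to the quadratic cost, and prove Theorem 2 together with the lower bound in Theorem 3. The proof compares the entropic and unregularized costs on a grid, relates the latter to total variation, and then tests between two moment-matched priors.

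For $h=2^{-J}$, let $\mathcal G$ be the set of centers of the $m=h^{-d}$ dyadic cubes of side $h$, and let $u$ be uniform on $\mathcal G$.

**Proposition 5.** *Suppose $h^2\ge\varepsilon$. For a probability measure $q$ on $\mathcal G$, let $F(q)$ denote either $S_\varepsilon(q,u)-\varepsilon\log m$ or $\bar S_\varepsilon(q,u)$. Then, with $\beta=C\varepsilon e^{-h^2/4\varepsilon}$,*
$$\tfrac14h^2d_{\rm TV}(q,u)-\beta\le F(q)\le\tfrac12W_2^2(q,u)+\varepsilon\chi^2(q,u)+\beta.$$

*Proof.* If $(X,Y)\sim\pi$ is a coupling of measures $q,q'$ on $\mathcal G$, then $D(\pi\|q\otimes q')=H(q')-H(Y|X)$. The Gibbs variational principle, applied conditionally on $X$, gives
$$\tfrac12\mathbb E\,c(X,Y)-\varepsilon H(Y|X)\ge-\varepsilon\log\sum_{k\in\mathbb Z^d}e^{-h^2\|k\|^2/4\varepsilon}\ge-\beta.$$
Together with $H(Y|X)\ge0$, this shows that
$$\tfrac14W_2^2(q,q')-\beta\le S_\varepsilon(q,q')-\varepsilon H(q')\le\tfrac12W_2^2(q,q').\tag{10}$$
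Since $W_2^2\ge h^2d_{\rm TV}$ on $\mathcal G$, the first case follows.

Applying (10) to $(q,q)$ and $(u,u)$ shows that $\bar S_\varepsilon(q,u)-S_\varepsilon(q,u)+\varepsilon\log m$ lies between $0$ and $\frac\varepsilon2D(q\|u)+\beta$. As $D\le\chi^2$, the second case follows. ∎

The next lemma chooses a grid on which $\beta$ is negligible. Its proof is in Appendix A.1.

**Lemma 2.** *For every $\delta\in(0,1)$ there is $\tau_0>0$ with the following property. If $\tau=\tau(N,\varepsilon)\le\tau_0$, then there is a dyadic $h$ with $\tau\le h^2\le C_\delta\tau$ such that, with $\eta=\sqrt{m/N}$,*
$$m\ge1/\delta,\qquad\eta\le\delta,\qquad\varepsilon\le\delta h^2,\qquad\varepsilon e^{-h^2/4\varepsilon}\le\delta h^2\eta.$$
*In particular, $h^2\eta\gtrsim_\delta r(N,\varepsilon)$.*

We now adapt the random placement argument of Niles-Weed and Rigollet to small independent perturbations of $u$.

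**Proposition 6.** *Let $(U_x)_{x\in\mathcal G}$ be i.i.d. copies of a variable $U\ge0$ with $1\le\mathbb EU\le\frac32$ and $\operatorname{Var}U\le C_0\alpha^2$, where $0<\alpha\le1$. Let $\bar U$ be their average, and put $q(x)=U_x/(m\bar U)$, with $q=u$ if $\bar U=0$. If $m$ is large enough in terms of $C_0$, then with probability at least $0.9$ we have $\bar U\ge\frac12$, $\chi^2(q,u)\lesssim\alpha^2$, and:*

1. *if $\mathbb E|U-\mathbb EU|\le C_0\gamma\alpha$ for a given $\gamma\in(0,1)$, then $W_2^2(q,u)\lesssim\gamma^{1-4/d}h^2\alpha$;*
2. *if $\mathbb E|U-\mathbb EU|\ge\alpha/2$, then $d_{\rm TV}(q,u)\ge\alpha/16$.*

*The implicit constants depend only on $d$ and $C_0$.*

*Proof.* Put $V_x=U_x-\mathbb EU$ and let $\bar V$ be their average, so that $q(x)-u(x)=(V_x-\bar V)/(m\bar U)$. By Chebyshev's inequality, $|\bar V|\le\alpha/8$ with probability $1-O(1/m)$. On this event, $\frac12\le\bar U\le2$ and $\chi^2(q,u)\le\frac4m\sum_xV_x^2$. Markov's inequality bounds the last quantity by $C\alpha^2$ with probability $0.99$.

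In case 2, $\frac1m\sum_x|V_x|\ge3\alpha/8$ with probability $1-O(1/m)$. Hence $d_{\rm TV}(q,u)\ge\frac14(\frac{3\alpha}8-\frac\alpha8)=\alpha/16$.

In case 1, let $\mathcal D_j$ be the partition of $\Omega$ into dyadic cubes of side $2^{-j}$. We use the multiscale bound (Weed and Bach, 2019, Proposition 1)
$$W_2^2(q,u)\lesssim\sum_{j\ge1}4^{-j}\sum_{Q\in\mathcal D_j}|q(Q)-u(Q)|.$$
The inner sum, multiplied by $\bar U$, is at most $\frac2m\sum_Q|\sum_{x\in Q}V_x|$. The expectation of this quantity is $O(\gamma\alpha)$ by the triangle inequality, and $O(\alpha\sqrt{2^{jd}/m})$ by Cauchy–Schwarz. Substituting $i=J-j$ and using $d>4$,
$$\mathbb E\big[\bar U\,W_2^2(q,u)\big]\lesssim h^2\alpha\sum_{i\in\mathbb Z}4^i\big(\gamma\wedge2^{-id/2}\big)\lesssim\gamma^{1-4/d}h^2\alpha.$$
Markov's inequality completes the proof. ∎

We need weights that fall in the two cases of Proposition 6 and yet are hard to distinguish. We use moment matching, as in Cai and Low (2011), Jiao et al. (2018) and Wu and Yang (2019). The requirement of a bounded variance comes from Niles-Weed and Rigollet. The new feature is that the perturbation size $\alpha$ may be arbitrarily small.

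**Proposition 7.** *There are universal constants $C_0$ and $\gamma_0\in(0,1)$ such that the following holds. For $0<\gamma\le\gamma_0$, $0<\alpha\le\gamma^2$ and every integer $L\ge3$, there are variables $U^{(0)},U^{(1)}\ge0$ such that*

- *their first $L$ moments agree;*
- *both satisfy $1\le\mathbb EU\le\frac32$, $\operatorname{Var}U\le C_0\alpha^2$ and $|\sqrt U-1|\le3\alpha L/\gamma$;*
- *$\mathbb E|U^{(0)}-\mathbb EU^{(0)}|\le C_0\gamma\alpha$ and $\mathbb E|U^{(1)}-\mathbb EU^{(1)}|\ge\alpha/2$.*

**Lemma 3.** *Let $\lambda_0,\lambda_1\ge0$ be random variables whose first $L$ moments agree. Suppose that $|\sqrt{\lambda_i}-\sqrt a|\le\sqrt L/20$ almost surely, for some $a>0$ and $i=0,1$. Then the mixtures $\mathbb E\,\mathrm{Pois}(\lambda_0)$ and $\mathbb E\,\mathrm{Pois}(\lambda_1)$ are within total variation distance $3^{-L}$.*

These are proved in Appendices A.3 and A.4. Lemma 3 is a variant of a bound of Jiao et al. (2018).

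*Proof of Theorem 2 and of the lower bound in Theorem 3.* **The parametric term.** Let $\nu=\delta_0$, and let $\mu_\pm$ put mass $\frac12\pm\frac1{4\sqrt n}$ at $e_1$ and the remaining mass at $0$. By symmetry, $S_\varepsilon(\mu_+,\mu_+)=S_\varepsilon(\mu_-,\mu_-)$. Thus both $S_\varepsilon(\cdot,\nu)$ and $\bar S_\varepsilon(\cdot,\nu)$ differ by $1/(4\sqrt n)$ between $\mu_+$ and $\mu_-$. Since $D(\mu_+\|\mu_-)\lesssim1/n$, the two-point method gives $R,\bar R\gtrsim n^{-1/2}$.

**Choice of parameters.** Set $N=n\ell$. We will fix small constants $\gamma$, $c_1$ and $\delta$, in this order, depending only on $d$. If $n<20$ or $\tau(N,\varepsilon)>\tau_0$, then $r(N,\varepsilon)\lesssim n^{-1/2}$ and we are done. Otherwise take $h$, $m$ and $\eta$ from Lemma 2, and put
$$\alpha=c_1\eta,\qquad L=\lceil d\ell\rceil+5\le3d\ell,\qquad\Theta=h^2\alpha/256.$$
By (3), $m\le\ell\,\tau(n,\varepsilon)^{-d/2}\le e^{d\ell}$. Hence $m3^{-L}\le0.01$.

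Under hypothesis $i\in\{0,1\}$, form $q$ as in Proposition 6 from copies of the variable $U^{(i)}$ of Proposition 7. By Propositions 5 and 6, with probability at least $0.9$ we have $\bar U\ge\frac12$ and
$$F(q)\le C\big(\gamma^{1-4/d}+\delta/c_1\big)h^2\alpha\quad\text{if }i=0,\qquad F(q)\ge\big(\tfrac1{64}-C\delta/c_1\big)h^2\alpha\quad\text{if }i=1.$$
Here $C$ does not depend on $\gamma$, $c_1$ or $\delta$. Choose $\gamma\le\gamma_0$ with $C\gamma^{1-4/d}\le1/512$. Next choose $c_1\le\gamma^2$ with $6c_1\sqrt{3d}/\gamma\le1/20$. Finally choose $\delta$ so small that $C\delta/c_1\le1/512$ and Proposition 6 applies. The two bounds then give $F(q)\le\Theta$ and $F(q)\ge3\Theta$, respectively.

**Indistinguishability.** Put $a=4n/m$. Suppose we observe conditionally independent counts with laws $\mathrm{Pois}(aU_x)$, $x\in\mathcal G$. We have
$$|\sqrt{aU_x}-\sqrt a|\le\frac{6c_1L}{\gamma\sqrt\ell}\le\frac{\sqrt L}{20}.$$
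By Lemma 3, the laws of the count vector under the two hypotheses are within total variation distance $m3^{-L}\le0.01$. So the two error probabilities of any test sum to at least $0.99$.

**Reduction.** An estimator of $S_\varepsilon$ or $\bar S_\varepsilon$ with maximum risk $\mathcal R$ yields an estimator of the corresponding $F(q)$, from which we build a test. List the observed points in random order. If there are at least $n$, apply the estimator to the first $n$ and to a fresh sample from $u$. Decide $i=1$ when the estimate of $F(q)$ exceeds $2\Theta$. If there are fewer than $n$ points, decide arbitrarily.

Given the weights, the listed points are i.i.d. from $q$, and their number is $\mathrm{Pois}(4n\bar U)$. If $\bar U\ge\frac12$, this number is below $n$ with probability at most $2/n\le0.1$. By Markov's inequality, each error probability is therefore at most $0.2+\mathcal R/\Theta$. Hence $\mathcal R\ge\Theta/4\gtrsim r(N,\varepsilon)$. ∎

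## Appendix A. Proofs for the lower bounds

### A.1. Proof of Lemma 2

Let $K\ge4$ be a large constant. For $\tau_0$ small enough in terms of $K$ and $\delta$, there is a dyadic $h$ with $K\tau\le h^2\le4K\tau$ and $m\ge1/\delta$.

Put $s=N\varepsilon^{d/2}$ and $x=h^2/\varepsilon$. Since $\tau<1$, we have $h^2\ge KN^{-2/d}$ and $x\ge K\log(e+s)\ge K$. Thus $\eta\le K^{-d/4}$, $\varepsilon\le h^2/K$ and $\sqrt s\le e^{x/8}$. As $\eta=x^{-d/4}s^{-1/2}$,
$$\frac{\varepsilon e^{-x/4}}{h^2\eta}=x^{d/4-1}e^{-x/4}\sqrt s\le x^{d/4-1}e^{-x/8}.$$
All the required inequalities hold once $K$ is large. The last assertion follows from $h^2\eta=(h^2)^{1-d/4}N^{-1/2}$. ∎

### A.2. Proof of the lower bound in Theorem 1

Apply Lemma 2 with $N=n$ and a small $\delta$. If $\tau>\tau_0$, the parametric bound of Section 6 suffices. Otherwise take $\mu=\nu=u$, and note that $2\le m\le n$.

Inequality (2), applied with the potentials of $(\mu_n,u)$, shows that $\mathbb E[S_\varepsilon(\mu_n,\nu_n)\mid\mu_n]\ge S_\varepsilon(\mu_n,u)$. By (10), $S_\varepsilon(u,u)\le\varepsilon\log m$. Proposition 5 therefore gives
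$$\mathbb ES_\varepsilon(\mu_n,\nu_n)-S_\varepsilon(u,u)\ge\tfrac14h^2\,\mathbb E\,d_{\rm TV}(\mu_n,u)-C\delta h^2\eta.$$
A centered $\mathrm{Bin}(n,1/m)$ variable $X$ has variance $\sigma^2\ge n/2m\ge\frac12$ and satisfies $\mathbb EX^4\le3\sigma^4+\sigma^2\le5\sigma^4$. Hölder's inequality gives $\mathbb E|X|\ge\sigma/\sqrt5$, so $\mathbb E\,d_{\rm TV}(\mu_n,u)\ge\eta/7$. For small $\delta$, the bias is at least of order $h^2\eta\gtrsim r(n,\varepsilon)$. ∎

### A.3. Proof of Proposition 7

All constants in this proof are universal. Let $M=2L+1\ge7$. The function $T(t)=\sin(M\arcsin(t/M))$ is an odd polynomial of degree $M$, namely a rescaled Chebyshev polynomial. Its roots are $t_j=M\sin(\pi j/M)$ for $|j|\le L$. Direct calculation gives
$$T'(0)=1,\qquad|T'(t_j)|\ge1,\qquad|t_j|\ge3\vee2|j|\ \text{ for }j\ne0.$$
Also, uniformly in $M$, we have $T(1),T(2)\ge\frac12$ and $T(\gamma)=\gamma(1+O(\gamma^2))$.

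Define
$$P(t)=(t^2-\gamma^2)(1-t^2)(1-t^2/4)\,T(t),\qquad\zeta=\gamma^2\sum_{t:\,P(t)=0}\frac{\delta_t}{P'(t)}.$$
The polynomial $P$ has $M+6$ simple roots, all in $[-M,M]$. By the Lagrange interpolation formula, the symmetric signed measure $\zeta$ annihilates every polynomial of degree at most $M+4$. Its atoms satisfy
$$\zeta(\{0\})=-1,\qquad\zeta(\{\gamma\})=\zeta(\{-\gamma\})=\tfrac12+O(\gamma^2).$$
Every other root has $|t|\ge1$ and $|\zeta(\{t\})|\le C\gamma^2t^{-6}$. Hence $\sum_{|t|\ge1}t^4|\zeta(\{t\})|\le C\gamma^2$.

The negative and positive parts of $\zeta$ have the same mass, which is $1+O(\gamma^2)$. Normalize them, and define $\theta_0$ and $\theta_1$ so that $\gamma\theta_0$ and $\gamma\theta_1$ have these two laws, respectively. These variables are symmetric, are bounded by $3L/\gamma$, and have the same first $2L$ moments. For small $\gamma$,
$$\mathbb E|\theta_0|\le C\gamma,\qquad\mathbb P(|\theta_1|=1)\ge\tfrac12,\qquad\mathbb E\theta_i^2\le C,\qquad\mathbb E\theta_i^4\le C\gamma^{-2}.$$

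Set $U^{(i)}=(1+\alpha\theta_i)^2$. The first $L$ moments agree, $|\sqrt{U^{(i)}}-1|\le\alpha|\theta_i|$, and $\mathbb EU^{(i)}=1+\alpha^2\mathbb E\theta_i^2$. Finally,
$$U^{(i)}-\mathbb EU^{(i)}=2\alpha\theta_i+\alpha^2(\theta_i^2-\mathbb E\theta_i^2),$$
and the last term has $L^2$ norm at most $C\alpha^2/\gamma\le C\gamma\alpha$. The remaining claims follow when $\gamma_0$ is small. ∎

### A.4. Proof of Lemma 3

Put $A=(\sqrt a+\sqrt L/20)^2$. Then $0\le A-\lambda_i\le\sqrt{LA}/5$. Let $P_\lambda$ be the Poisson mass function, which satisfies
$$\sum_k\frac{P_\lambda(k)P_{\lambda'}(k)}{P_A(k)}=e^{(\lambda-A)(\lambda'-A)/A}.$$
By Cauchy–Schwarz and expansion of the exponential, the total variation distance between the mixtures obeys
$$4d_{\rm TV}^2\le\sum_k\frac{\big(\mathbb EP_{\lambda_0}(k)-\mathbb EP_{\lambda_1}(k)\big)^2}{P_A(k)}=\sum_{j>L}\frac{\big(\mathbb E(\lambda_0-A)^j-\mathbb E(\lambda_1-A)^j\big)^2}{j!\,A^j}\le4\sum_{j>L}\frac{(L/25)^j}{j!}.$$
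Since $j!\ge(j/e)^j$ and $e/25\le1/9$, the last sum is at most $9^{-L}$. ∎

## Appendix B. Supplementary material

### B.1. Proof of Lemma 1

The class $\mathcal W$ is uniformly bounded, say by $K$. By Bronshtein (1976), uniformly bounded, uniformly Lipschitz convex functions on $\Omega$ have metric entropy $O(\delta^{-d/2})$ at scale $\delta$ in the uniform norm. So $\mathcal W$ has $K2^{-j}$-nets $\mathcal W_j$ with $\log|\mathcal W_j|\lesssim2^{jd/2}$, and we may take $\mathcal W_0=\{0\}$.

Let $k$ be the least integer with $2^{-k}\le t$, and let $w_j\in\mathcal W_j$ be nearest to $w$. Then
$$Z(w)\le\sum_{j=1}^kZ(w_j-w_{j-1})+Kt|Z|.$$
The $j$th increment ranges over at most $|\mathcal W_j||\mathcal W_{j-1}|$ functions, each of norm at most $3K2^{-j}$. Its expected maximum is therefore $O(\sigma2^{j(d/4-1)})$. Since $d>4$, these terms sum to $O(\sigma t^{1-d/4})$. ∎

### B.2. Proof of the upper bound in Theorem 3

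By Theorem 4, it suffices to bound $\mathbb E|G|$, where $G=S_\varepsilon(\mu_n,\mu_n)-S_\varepsilon(\mu,\mu)$. The corresponding term for $\nu$ is identical.

For the quadratic cost on a compact set, the Sinkhorn divergence is nonnegative (Feydy et al., 2019, Theorem 1). Applying this to $(\mu_n,\mu)$ gives $G\le2\big(S_\varepsilon(\mu_n,\mu)-S_\varepsilon(\mu,\mu)\big)$. Hence $\mathbb EG_+\lesssim r(n,\varepsilon)$ by Theorem 4.

Now let $p$ be the density associated with $(\mu,\mu)$, and write $s=n\varepsilon^{d/2}$. By (2), Jensen's inequality and Proposition 2,
$$-\mathbb EG\le\varepsilon\log\mathbb E\iint p\,d\mu_n\,d\mu_n\le\varepsilon\log\Big(1+\frac1n\int p(x,x)\,d\mu(x)\Big)\le\varepsilon\log(1+C/s).$$
If $s\le1$, the right side equals $n^{-2/d}s^{2/d}\log(1+C/s)\lesssim n^{-2/d}$. If $s>1$, it is at most $C\tau/s$, which is $O(r(n,\varepsilon))$ by (9). The identity $\mathbb E|G|=2\,\mathbb EG_+-\mathbb EG$ completes the proof. ∎
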